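\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sep}{\mathrm{sep}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\title[Duality invariance of Hodge line bundles]
{A short proof of the duality invariance of Hodge line bundles,
heights and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
	We give a short proof of Suzuki's theorem that
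	Serre duality identifies the metrized Hodge line bundles
	of two dual abelian varieties.
	The only arithmetic duality we use is
	the classical one for local fields,
	and we do not use semistable reduction.
	Arbitrary perfect residue fields of positive characteristic
	are reduced to finite ones by specialization.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}


\subsection{Main results}

In this introduction, $X$ is either
the spectrum of the ring of integers of a number field
or a proper smooth geometrically connected curve
over a perfect field of positive characteristic,
and $K$ is its function field.
Fix a $g$-dimensional abelian variety $A$ over $K$ with dual $B$,
and write $\mathcal{A}$ and $\mathcal{B}$ for their N\'eron models over $X$.
The Hodge line bundle $\omega_{\mathcal{A}} = (\det \Lie \mathcal{A})^{\ast}$
has generic fiber $\omega_{A} = \Gamma(A, \Omega^{g})$.
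Over a number field it carries two systems of metrics,
built from the formulas
	\begin{equation} \label{eq:metrics}
			\|\omega\|^{2}
		=
			\int_{A(\C)} |\omega \wedge \overline{\omega}|,
		\qquad
			\|\omega\|
		=
			\int_{A(\R)} |\omega|.
	\end{equation}
The \emph{Faltings metrics} use the first formula at every infinite place,
up to a normalizing factor depending only on $g$.
The \emph{BSD metrics} use the first at complex places
and the second at real places.
The two Arakelov degrees give the Faltings height $h(A)$
and the global period of $A$.
Over a function field, $h(A) = \deg \omega_{\mathcal{A}}$.

Our purpose is to give a simpler proof of the following three theorems,
all of which are in Suzuki's paper \cite[Theorems 1.1--1.3]{Suz25}.

\begin{theorem}[Theorem \ref{thm:heights}] \label{main:height}
	The heights $h(A)$ and $h(B)$ are equal.
\end{theorem}

For number fields this goes back to Raynaud
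(\cite[Corollary 2.1.3]{Ray85}),
and for semistable abelian varieties over function fields
to Moret-Bailly (\cite[Chapter IX, Lemma 2.4]{MB85}).
Suzuki settled the remaining case in two ways.
One uses duality for Tate--Shafarevich group schemes.
The other goes through a finer statement about the isomorphism
$\theta_{A} \colon \omega_{A} \to \omega_{B} = (\det \Lie B)^{\ast}$
defined by
	\begin{equation} \label{eq:theta}
			\langle \theta_{A}(\omega), \xi \rangle
		=
			\tr_{A}(\omega \cup \xi),
		\qquad
			\xi \in \det \Lie B = \det H^{1}(A, \Order) = H^{g}(A, \Order),
	\end{equation}
where $\tr_{A} \colon H^{g}(A, \Omega^{g}) \to K$ is
the trace of Serre duality.
This is the isomorphism of \cite[(1.1)]{Suz25}.

\begin{theorem}[Theorem \ref{thm:bundles}] \label{main:bundle}
	The map $\theta_{A}$ carries
	$\omega_{\mathcal{A}}$ onto $\omega_{\mathcal{B}}$.
\end{theorem}

The proof in \cite{Suz25} has two parts.
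The semistable case is treated with biextensions, Raynaud group schemes
and determinants of Lie complexes of finite flat group schemes.
The general case then follows from
the duality invariance of the base change conductor.
That invariance is due to Chai in characteristic zero
(\cite[Theorem 6.7]{Cha00})
and to Overkamp and Suzuki in positive characteristic
(\cite[Theorem 1.2]{OS23}),
where it rests on Suzuki's duality theory
over the ind-rational pro-\'etale site.
We use none of these results,
and we recover the invariance of the conductor as a consequence
(Remark \ref{rem:conductor}).

\begin{theorem}[Theorem \ref{thm:heights}] \label{main:metric}
	If $K$ is a number field, then $\theta_{A}$ is an isometry
	for the Faltings metrics and for the BSD metrics.
	Hence the global periods of $A$ and $B$ agree.
\end{theorem}

In \cite{Suz25} this is checked with period matrices,
separately over $\C$ and over $\R$.
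Here one computation treats
the complex, real and $p$-adic places together.


\subsection{Outline of the proofs}

Over a local field $K$,
let $\rho(A)$ be the ratio of the volumes of $B(K)$ and $A(K)$
for forms matched by $\theta_{A}$.
At an infinite place we must show that $\rho(A) = 1$.
At a finite place we must show that an integer $\delta(A)$,
the relative position of the two lattices, is zero.
This integer can be read off from the growth of $\rho(A)$
in unramified extensions (Section \ref{sec:traces}).

In characteristic zero,
Tate's duality and Euler characteristic formula,
applied to a polarization, give $\rho(A) = 1$
(Section \ref{sec:periods}).

In characteristic $p$, all polarizations may be inseparable.
We therefore compare volumes only along
short exact sequences of abelian varieties,
where the quotient maps are smooth.
Local duality shows that $\delta$ is additive in such sequences.
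It follows formally that the change of $\delta$ under an isogeny
depends only on the composition factors of the kernel.
Each relevant factor can be isolated in the kernel of
an isogeny from some abelian variety to itself,
so it contributes nothing.
Thus $\delta$ is an isogeny invariant,
and the Frobenius isogeny then forces $\delta = 0$
(Section \ref{sec:hodge}).

This suffices for global fields.
Section \ref{sec:residue} is needed only for infinite residue fields.
It shows that every value of $\delta$ already occurs over a local field.
The global statements are collected in Section \ref{sec:heights}.

Group schemes are commutative throughout.
The duals of $A$, $A'$, $A_{i}$ are written $B$, $B'$, $B_{i}$,
and script letters denote N\'eron models.
Sign conventions in \eqref{eq:theta} do not affect any of the theorems.


\subsection{Note on related work}

Vologodsky \cite{Vol23} independently obtained
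Theorem \ref{main:bundle} for finite residue fields
and Theorem \ref{main:metric}.
We know his proof only from the accounts in \cite{Suz25} and \cite{OS23},
which say that it uses Tate--Milne duality.
We claim no novelty for comparing volumes by means of that duality.
The computation in Section \ref{sec:periods} is a local form of
Tate's proof of the isogeny invariance of the BSD formula
(\cite[Chapter I, Section 7]{Mil06});
compare also \cite[Theorem 6.7]{Cha00} and \cite[Theorem 4.3]{DD10}.
For an earlier use of volumes to control Lie algebras of N\'eron models,
see the finite residue field case of \cite[Theorem 4.1]{Cha00}.

The passage from additivity to isogeny invariance adapts
an argument that Shnidman gives over algebraically closed fields
and attributes to Rosen (\cite[Theorem 1.1]{Shn17}).
Over a local field there are more simple group schemes,
and Proposition \ref{prop:endo} supplies the endomorphisms they require.
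The ultraproduct in Section \ref{sec:residue} is
a standard device from approximation theorems;
see for example \cite{MB12}.


\section{Traces and volumes} \label{sec:traces}

For an abelian variety $A$ over a field $K$, cup product gives
	\[
			H^{j}(A, \Omega^{i})
		=
			\textstyle\bigwedge^{i} (\Lie A)^{\ast}
			\otimes
			\bigwedge^{j} \Lie B.
	\]
Pullback by a homomorphism $f$ acts on the second factor
through the differential of the dual homomorphism $f^{\vee}$.
Formula \eqref{eq:theta} also makes sense for abelian schemes,
and it commutes with any base change because the trace does
(\cite[Theorem 3.6.5]{Con00}).

\begin{proposition} \label{prop:trace} \mbox{}
	\begin{enumerate}
	\item \label{it:isogeny}
		For an isogeny $f \colon A \to A'$, we have
		$\tr_{A} \circ f^{\ast} = (\deg f) \tr_{A'}$.
	\item \label{it:exact}
		Let $0 \to A_{1} \to A_{2} \to A_{3} \to 0$ be
		an exact sequence of abelian varieties.
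		Use it and the dual exact sequence
		$0 \to B_{3} \to B_{2} \to B_{1} \to 0$
		to identify $\omega_{A_{2}} = \omega_{A_{1}} \otimes \omega_{A_{3}}$
		and $\omega_{B_{2}} = \omega_{B_{1}} \otimes \omega_{B_{3}}$.
		Then $\theta_{A_{2}} = \pm \theta_{A_{1}} \otimes \theta_{A_{3}}$.
	\item \label{it:polarization}
		Suppose that $K$ has characteristic zero.
		Let $\lambda \colon A \to B$ be the polarization
		of an ample line bundle $\mathcal{L}$,
		and put $d = \chi(\mathcal{L})$.
		Then $\lambda^{\ast} \theta_{A}(\omega) = \pm d \cdot \omega$
		for all $\omega \in \omega_{A}$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	We may take $K$ algebraically closed.
	We use the standard properties of cycle classes in Hodge cohomology
	(\cite[Sections 1--3]{CR11}):
	they respect pullbacks and products,
	a point has trace $1$,
	and $\tr_{Y}(\alpha \cup [Z]) = \pm \tr_{Z}(\alpha|_{Z})$
	for smooth projective varieties $Z \subset Y$.

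	\eqref{it:isogeny}
	The class of the origin spans $H^{g}(A', \Omega^{g})$,
	and its pullback is the class of a zero-cycle of degree $\deg f$.

	\eqref{it:exact}
	Write $f$ for $A_{2} \to A_{3}$ and $g_{i} = \dim A_{i}$.
	For $\alpha \in H^{g_{1}}(A_{2}, \Omega^{g_{1}})$
	and $\beta \in H^{g_{3}}(A_{3}, \Omega^{g_{3}})$, we have
		\[
				\tr_{A_{2}}(\alpha \cup f^{\ast} \beta)
			=
				\pm \tr_{A_{1}}(\alpha|_{A_{1}}) \tr_{A_{3}}(\beta).
		\]
	Indeed, we may take $\beta = [0]$, and then $f^{\ast} \beta = [A_{1}]$.
	Now let $\omega_{i} \in \omega_{A_{i}}$
	and $\xi_{i} \in \det \Lie B_{i}$ for $i = 1, 3$,
	and lift $\omega_{1}, \xi_{1}$ to classes
	$\tilde{\omega}_{1}, \tilde{\xi}_{1}$ on $A_{2}$.
	Up to sign, our identifications send
	$\omega_{1} \otimes \omega_{3}$ to
	$\tilde{\omega}_{1} \cup f^{\ast} \omega_{3}$
	and $\xi_{1} \otimes \xi_{3}$ to
	$\tilde{\xi}_{1} \cup f^{\ast} \xi_{3}$.
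	So the assertion is the displayed formula for
	$\alpha = \tilde{\omega}_{1} \cup \tilde{\xi}_{1}$
	and $\beta = \omega_{3} \cup \xi_{3}$.

	\eqref{it:polarization}
	Let $D_{1}, \dots, D_{g}$ be a basis of invariant vector fields on $A$,
	with dual basis $\alpha_{1}, \dots, \alpha_{g}$.
	If $(t_{ab})$ is a cocycle for $\mathcal{L}$,
	then $\xi_{j} = (\Lie \lambda)(D_{j}) \in H^{1}(A, \Order)$
	is the class of $(D_{j} t_{ab} / t_{ab})$,
	by the definition of $\lambda$ through translations.
	Thus $c_{1}(\mathcal{L}) = \pm \sum_{j} \alpha_{j} \cup \xi_{j}$.
	For $\omega = \alpha_{1} \wedge \dots \wedge \alpha_{g}$, we get
		\[
				\tr_{A}(c_{1}(\mathcal{L})^{g})
			=
				\pm g! \tr_{A}(\omega \cup \xi_{1} \cup \dots \cup \xi_{g})
			=
				\pm g! \,
				\langle
					\lambda^{\ast} \theta_{A}(\omega),
					D_{1} \wedge \dots \wedge D_{g}
				\rangle.
		\]
	The left side is $\pm g! \, d$ by Riemann--Roch
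	(\cite[Section 16]{Mum70}).
\end{proof}

When $K$ is the fraction field of a discrete valuation ring
with uniformizer $\pi$, define $\delta(A) \in \Z$ by
	\[
			\theta_{A}(\omega_{\mathcal{A}})
		=
			\pi^{\delta(A)} \omega_{\mathcal{B}}.
	\]
Equivalently, $\delta(A)$ is the valuation of $\tr_{A}(\omega \cup \xi)$
for generators $\omega$ of $\omega_{\mathcal{A}}$
and $\xi$ of $\det \Lie \mathcal{B}$.
An extension of discrete valuation rings is said to have \emph{index one}
if it preserves uniformizers and its residue extension is separable.
N\'eron models commute with such extensions
(\cite[Section 7.2, Theorem 1]{BLR90}).
In particular, $\delta(A)$ is unchanged
by completion and by unramified extension.

When $K$ is a local field, possibly $\R$ or $\C$, put
	\[
			\rho(A)
		=
			\int_{B(K)} |\theta_{A}(\omega)|
			\bigg/
			\int_{A(K)} |\omega|,
		\qquad
			0 \ne \omega \in \omega_{A}.
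	\]
Here $|\cdot|$ is the normalized absolute value,
which for $\C$ is the square of the usual one.
The ratio depends neither on $\omega$ nor on the Haar measure of $K$.

\begin{proposition} \label{prop:growth}
	Let $K$ be a non-archimedean local field with residue field $\F_{q}$,
	and let $K_{n}$ be its unramified extension of degree $n$.
	Then
		\[
				q^{- \delta(A)}
			=
				\lim_{n \to \infty} \rho(A_{K_{n}})^{1 / n}.
		\]
\end{proposition}

\begin{proof}
	Give $\Order_{K_{n}}$ volume $1$.
	By smoothness, each fiber of
	$A(K_{n}) = \mathcal{A}(\Order_{K_{n}}) \to \mathcal{A}(\F_{q^{n}})$
	has volume $q^{- n g}$ for a generator of $\omega_{\mathcal{A}}$.
	The same holds for $B$, so
		\[
				\rho(A_{K_{n}})
			=
				q^{- n \delta(A)} \,
				\# \mathcal{B}(\F_{q^{n}}) / \# \mathcal{A}(\F_{q^{n}}).
		\]
	The $n$-th roots of both point counts tend to $q^{g}$,
	by the Lang--Weil estimate for the identity components
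	and the finiteness of the component groups.
\end{proof}

Finally we recall the local duality theorem of Tate and Milne
(\cite[Chapter I, Corollary 3.4 and Remark 3.7;
Chapter III, Theorem 7.8]{Mil06}).
For any local field $K$,
the group $H^{1}(K, A)$ is Pontryagin dual, functorially in $A$,
to the quotient of $B(K)$ by its identity component.
Let $f \colon A \to A'$ be a homomorphism
such that $f^{\vee}$ is smooth and surjective.
Then $f^{\vee} B'(K)$ is open in the compact group $B(K)$,
so duality gives an equality of finite numbers
	\begin{equation} \label{eq:tate}
			\# \Ker \bigl( H^{1}(K, A) \to H^{1}(K, A') \bigr)
		=
			[B(K) : f^{\vee} B'(K)].
	\end{equation}


\section{Periods in characteristic zero} \label{sec:periods}

In this section, $K$ is $\R$, $\C$ or a $p$-adic field.
For a finite group scheme $N$ over $K$ of order $m$
with Cartier dual $N^{D}$,
Tate's Euler characteristic formula reads
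	\begin{equation} \label{eq:euler}
			\frac{\# N(K) \cdot \# N^{D}(K)}{\# H^{1}(K, N)}
		=
			|m|
	\end{equation}
(\cite[Chapter I, Corollary 2.3, Theorems 2.8 and 2.13]{Mil06}).

\begin{proposition} \label{prop:zero}
	Every abelian variety $A$ over $K$ satisfies $\rho(A) = 1$.
\end{proposition}

\begin{proof}
	Take $\lambda$ and $d$ as in
	Proposition \ref{prop:trace} \eqref{it:polarization}.
	Since $\lambda^{\vee} = \lambda$,
	the kernel $N$ of $\lambda$ is isomorphic to $N^{D}$.
	Its order is $d^{2}$ (\cite[Section 16]{Mum70}).
	Put $r = [B(K) : \lambda A(K)]$.
	In the exact sequence
		\[
				0
			\to
				B(K) / \lambda A(K)
			\to
				H^{1}(K, N)
			\to
				\Ker \bigl( H^{1}(K, A) \to H^{1}(K, B) \bigr)
			\to
				0,
		\]
	both outer terms have order $r$, by \eqref{eq:tate}.
	Taking square roots in \eqref{eq:euler}, we find $\# N(K) = |d| \, r$.
	The map $A(K) \to \lambda A(K)$ is a local analytic isomorphism
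	whose fibers have $\# N(K)$ points.
	Therefore
		\[
				|d| \int_{A(K)} |\omega|
			=
				\int_{A(K)} |\lambda^{\ast} \theta_{A}(\omega)|
			=
				\frac{\# N(K)}{r} \int_{B(K)} |\theta_{A}(\omega)|
			=
				|d| \int_{B(K)} |\theta_{A}(\omega)|.
			\qedhere
		\]
\end{proof}


\section{Hodge line bundles over local fields} \label{sec:hodge}

In the next three propositions,
$K = k((\pi))$ with $k$ a finite field of characteristic $p$.

\begin{proposition} \label{prop:additive}
	For an exact sequence $0 \to A_{1} \to A_{2} \to A_{3} \to 0$
	of abelian varieties over $K$, we have
	$\delta(A_{2}) = \delta(A_{1}) + \delta(A_{3})$.
\end{proposition}

\begin{proof}
	The map $A_{2} \to A_{3}$ is smooth,
	so the image of $A_{2}(K)$ in $A_{3}(K)$ is open,
	of some finite index $r$.
	Integration along the fibers gives
		\[
				\int_{A_{2}(K)} |\omega_{1} \otimes \omega_{3}|
			=
				\frac{1}{r}
				\int_{A_{1}(K)} |\omega_{1}|
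				\int_{A_{3}(K)} |\omega_{3}|
		\]
	for $\omega_{i} \in \omega_{A_{i}}$.
	The dual sequence gives the same formula for the $B_{i}$,
	with $r$ replaced by the index $r'$
	of the image of $B_{2}(K)$ in $B_{1}(K)$.
	The cohomology sequence and \eqref{eq:tate} show that
		\[
				r
			=
				\# \Ker \bigl( H^{1}(K, A_{1}) \to H^{1}(K, A_{2}) \bigr)
			=
				r'.
		\]
	Hence $\rho(A_{2}) = \rho(A_{1}) \rho(A_{3})$
	by Proposition \ref{prop:trace} \eqref{it:exact}.
	This holds over every $K_{n}$,
	and we conclude by Proposition \ref{prop:growth}.
\end{proof}

\begin{proposition} \label{prop:endo}
	Suppose that some elliptic curve $E$ over $k$
	has a $k$-rational point of order $p$.
	Let $L / K$ be a finite Galois extension
	whose group $G$ has order prime to $p$.
	Let $M$ be a simple $\F_{p}[G]$-module,
	viewed as an \'etale group scheme over $K$.
	Then there are an abelian variety $C$ over $K$
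	and an \'etale isogeny $u \colon C \to C$
	with $(\Ker u)[p] \cong M$.
\end{proposition}

\begin{proof}
	Let $C$ be the Weil restriction of $E_{L}$ from $L$ to $K$.
	Over $K^{\sep}$ it is a product of copies of $E$ indexed by $G$.
	Since $E(K^{\sep})[p] = E(k)[p] \cong \F_{p}$,
	the Galois module $C(K^{\sep})[p]$ is
	the regular representation $\F_{p}[G]$.
	The automorphisms of $L / K$ act on $C$ over $K$
	and induce the right translations of $\F_{p}[G]$.
	So every endomorphism of this Galois module
	comes from an endomorphism of $C$.
	By Maschke's theorem, we can thus choose an endomorphism $e$ of $C$
	that acts on $C(K^{\sep})[p]$ as a projector onto a copy of $M$.

	The Frobenius endomorphism of $E / k$ induces
	an endomorphism $\varphi$ of $C$,
	which is zero on $\Lie C$ and the identity on $C(K^{\sep})[p]$.
	Put $u = 1 - e \varphi$.
	It is the identity on $\Lie C$, hence an \'etale isogeny.
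	On $C(K^{\sep})[p]$ it equals $1 - e$, whose kernel is $M$.
\end{proof}

\begin{proposition} \label{prop:isogeny}
	Isogenous abelian varieties over $K$ have the same $\delta$.
\end{proposition}

\begin{proof}
	For a finite subgroup scheme $N$ of an abelian variety $A$, put
		\[
			\Delta(N) = \delta(A) - \delta(A / N).
		\]
	This depends only on the isomorphism class of $N$.
	Indeed, if $N$ also embeds in $A'$,
	let $P$ be the quotient of $A \times A'$ by the diagonal copy of $N$,
	and apply Proposition \ref{prop:additive} to the exact sequences
		\[
			0 \to A \to P \to A' / N \to 0,
			\qquad
			0 \to A' \to P \to A / N \to 0.
		\]
	The function $\Delta$ is unchanged by unramified extension of $K$,
	and it has the following properties:
	\begin{enumerate}
	\item[(a)]
		$\Delta(N) = \Delta(N') + \Delta(N / N')$ for $N' \subset N$;
	\item[(b)]
		$\Delta(N) = 0$ if $N$ is the kernel of an isogeny
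		from an abelian variety to itself;
	\item[(c)]
		$\Delta(N) = 0$ if the order $m$ of $N$ is prime to $p$.
	\end{enumerate}
	The first two follow from the definition.
	For (c), the isogeny $A \to A / N$ and its dual both divide $[m]$,
	so they induce isomorphisms on the Lie algebras of the N\'eron models.
	By Proposition \ref{prop:trace} \eqref{it:isogeny},
	the traces that compute $\delta(A)$ and $\delta(A / N)$
	then differ by the unit $m$.

	Suppose that $\Delta(N) \ne 0$ for some pair $(K, N)$,
	and choose such a pair with $N$ of least order.
	By (a) and (c), the group $N$ is killed by $p$
	and is simple over every finite unramified extension of $K$.
	We may replace $K$ by any such extension.
	In particular, we may assume that over $k$ there are
	a supersingular elliptic curve
	and an elliptic curve with a rational point of order $p$.

	Assume first that neither $N$ nor $N^{D}$ is \'etale.
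	By simplicity, Frobenius vanishes on both.
	So $N$ is killed by Frobenius and Verschiebung,
	and being simple it is $\alpha_{p}$
	(\cite[Chapter IV, \S 3, no.~6]{DG70}).
	The kernel of $[p]$ on a supersingular elliptic curve
	is an extension of $\alpha_{p}$ by $\alpha_{p}$.
	Hence $2 \Delta(N) = 0$ by (a) and (b), a contradiction.

	Thus $N$ is $M$ or $M^{D}$
	for a simple \'etale group scheme $M$ killed by $p$.
	Let $L$ be the splitting field of $M$.
	The wild inertia subgroup of $\Gal(L / K)$ is a normal $p$-subgroup.
	Its fixed vectors in $M(L)$ form a non-zero submodule,
	so it acts trivially and $L / K$ is tame.
	After replacing $K$ by its maximal unramified extension in $L$,
	we may assume that $[L : K]$ is prime to $p$.
	Take $u$ as in Proposition \ref{prop:endo} and put $H = \Ker u$.
	Multiplication by $p^{j}$ embeds $H[p^{j + 1}] / H[p^{j}]$
	in $H[p] \cong M$.
	So the composition factors of $H$ are
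	$n \ge 1$ copies of $M$ and some groups of order prime to $p$.
	Since $H^{D} = \Ker u^{\vee}$, properties (a)--(c) give
		\[
			n \Delta(M) = \Delta(H) = 0,
			\qquad
			n \Delta(M^{D}) = \Delta(H^{D}) = 0.
		\]
	This again contradicts $\Delta(N) \ne 0$.
\end{proof}

\begin{theorem} \label{thm:local}
	We have $\delta(A) = 0$ for every abelian variety $A$
	over a non-archimedean local field $K$.
\end{theorem}

\begin{proof}
	In characteristic zero,
	combine Propositions \ref{prop:growth} and \ref{prop:zero}.
	In characteristic $p$,
	the automorphism $\theta_{B} \circ \theta_{A}$ of $\omega_{A}$
	is multiplication by some $\varepsilon(A) \in K^{\times}$.
	Its valuation is $\delta(A) + \delta(B)$,
	which equals $2 \delta(A)$ by Proposition \ref{prop:isogeny}.
	Let $A^{(p)}$ be the base change of $A$
	along the $p$-th power map of $K$.
	As $\theta$ commutes with base change,
	$\varepsilon(A^{(p)}) = \varepsilon(A)^{p}$,
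	and so $\delta(A^{(p)}) = p \, \delta(A)$.
	But $A^{(p)}$ is isogenous to $A$ by the relative Frobenius.
	Hence $\delta(A) = p \, \delta(A)$ in $\Z$, and $\delta(A) = 0$.
\end{proof}


\section{Perfect residue fields} \label{sec:residue}

Fix a complete discrete valuation ring $R$
with uniformizer $\pi$, fraction field $K$
and perfect residue field $k$ of characteristic $p > 0$.
The letters $S$ and $S_{0}$ will denote
finitely generated subrings of $R$ containing $\pi$.
By a \emph{specialization} of $S$ we mean
a ring homomorphism $S \to \Order_{K'}$,
with $K'$ a non-archimedean local field,
that sends $\pi$ to a uniformizer.

\begin{proposition} \label{prop:exist}
	Every $S$ has a specialization.
\end{proposition}

\begin{proof}
	According to the characteristic of $K$,
	let $\Lambda_{0} \subset \Lambda$ be
	$\F_{p}[\pi]_{(\pi)} \subset k[[\pi]] = R$
	or $\Z_{(p)} \subset W(k)$.
	This extension has index one.
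	Its extension of fraction fields is separable;
	in the first case this is because $\pi$ is not a $p$-th power in $K$.
	N\'eron's desingularization theorem says that,
	under these two conditions,
	$\Lambda$ is a filtered colimit of smooth $\Lambda_{0}$-algebras
	(\cite[Section 4]{Art69}, \cite{Sta}).
	So the inclusion of any finitely generated subring $D \subset \Lambda$
	factors through a smooth $\Lambda_{0}$-algebra mapping to $\Lambda$.
	The special fiber of this algebra is non-empty,
	so it has a point over a finite field $\F_{q}$.
	Lifting that point by Hensel's lemma gives a homomorphism
	$D \to \F_{q}[[\pi]]$ or $D \to W(\F_{q})$, respectively.
	In the first case it fixes $\pi$ if $\pi \in D$
	(carry out the factorization for the $\Lambda_{0}$-algebra
	generated by $D$),
	and we take $D = S$.

	In the second case, $R = W(k)[T] / (Q)$ with $T \mapsto \pi$, where
	$Q = T^{r} - p \sum_{j < r} a_{j} T^{j}$ and $a_{0}$ is a unit.
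	Let $D \subset W(k)$ be generated by the $a_{j}$, by $a_{0}^{-1}$,
	and by the coordinates of finitely many generators of $S$
	in the basis $1, \pi, \dots, \pi^{r - 1}$.
	Then $S \subset D[\pi] = D[T] / (Q)$.
	The image of $Q$ in $W(\F_{q})[T]$ is still Eisenstein,
	and sending $\pi$ to a root of it gives a specialization.
\end{proof}

\begin{proposition} \label{prop:neron}
	Let $\mathcal{G}$ be a smooth separated group scheme
	of finite type over $S_{0}$
	such that $\mathcal{G}_{R}$ is the N\'eron model of an abelian variety.
	Then there is an $S \supset S_{0}$ such that,
	for every specialization $S \to \Order_{K'}$,
	the group scheme $\mathcal{G}_{\Order_{K'}}$ is
	the N\'eron model of its generic fiber.
\end{proposition}

\begin{proof}
	A smooth separated group scheme of finite type
	over a discrete valuation ring is a N\'eron model
	if and only if all its points over the fraction field
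	of the strict henselization are integral
	(\cite[Section 7.1, Theorem 1]{BLR90}).
	Suppose that the proposition fails.
	Then for each $S \supset S_{0}$ we get
	a discrete valuation ring $V_{S}$ with fraction field $F_{S}$,
	a homomorphism $\sigma_{S} \colon S \to V_{S}$
	sending $\pi$ to a uniformizer,
	and a point $x_{S} \in \mathcal{G}(F_{S}) \setminus \mathcal{G}(V_{S})$.

	Choose an ultrafilter on the directed set of these $S$
	that contains $\{S : a \in S\}$ for every $a \in R$.
	Let $V$ and $F$ be the ultraproducts of the $V_{S}$ and of the $F_{S}$.
	The $\sigma_{S}$ define a ring homomorphism $R \to V$,
	and $V$ is a valuation ring
	with fraction field $F$ and maximal ideal $\pi V \ne 0$.
	The scheme $\mathcal{G}$ is covered by
	finitely many affine opens of finite presentation over $S_{0}$,
	and a point with values in a local ring factors through one of them.
	Hence $\mathcal{G}(V)$ and $\mathcal{G}(F)$ are the ultraproducts
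	of the $\mathcal{G}(V_{S})$ and of the $\mathcal{G}(F_{S})$.
	So the $x_{S}$ define a point
	$x \in \mathcal{G}(F) \setminus \mathcal{G}(V)$.

	Put $\p = \bigcap_{n} \pi^{n} V$.
	Every element of $V \setminus \p$ is a unit times a power of $\pi$.
	It follows that $\p$ is prime,
	that $V / \p$ is a discrete valuation ring with uniformizer $\pi$,
	and that $V_{\p} = V[1 / \pi]$ is a valuation ring of $F$
	containing $K$, with maximal ideal $\p$.
	Since $\mathcal{G}_{K}$ is proper, $x$ lies in $\mathcal{G}(V_{\p})$.
	Since $k$ is perfect, $R \to V / \p$ has index one,
	so $\mathcal{G}_{V / \p}$ is a N\'eron model.
	The reduction of $x$ modulo $\p$,
	which is a point over the fraction field of $V / \p$,
	therefore lies in $\mathcal{G}(V / \p)$.
	Choose an affine open $U \subset \mathcal{G}$
	through which this $V / \p$-point factors.
	Then $x$ also factors through $U$, because $V_{\p}$ is local.
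	The homomorphism $x^{\ast} \colon \Order(U) \to V_{\p}$
	takes values in $V / \p$ modulo $\p$,
	so it takes values in $V$.
	Thus $x \in \mathcal{G}(V)$, a contradiction.
\end{proof}

\begin{theorem} \label{thm:perfect}
	We have $\delta(A) = 0$ for every abelian variety $A$ over $K$.
\end{theorem}

\begin{proof}
	Choose generators $\omega$ of $\omega_{\mathcal{A}}$
	and $\eta$ of $\omega_{\mathcal{B}}$
	with $\theta_{A}(\omega) = \pi^{\delta(A)} \eta$.
	For $S_{0}$ large enough,
	$\mathcal{A}$ and $\mathcal{B}$ descend to
	smooth separated group schemes
	$\mathcal{G}_{1}$ and $\mathcal{G}_{2}$ of finite type over $S_{0}$
	that are dual abelian schemes over $S_{0}[1 / \pi]$,
	and $\omega$ and $\eta$ descend to generators
	of their Hodge line bundles.
	The relation $\theta(\omega) = \pi^{\delta(A)} \eta$
	holds over $S_{0}[1 / \pi]$, since this is a subring of $K$.
	Take $S \supset S_{0}$ as in Proposition \ref{prop:neron}
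	for both $\mathcal{G}_{1}$ and $\mathcal{G}_{2}$,
	and a specialization $S \to \Order_{K'}$
	as in Proposition \ref{prop:exist}.
	Over $\Order_{K'}$, the two group schemes become the N\'eron models
	of an abelian variety $A'$ over $K'$ and of its dual.
	The relation specializes and $\pi$ remains a uniformizer,
	so $\delta(A) = \delta(A')$.
	This is zero by Theorem \ref{thm:local}.
\end{proof}

\begin{remark} \label{rem:conductor}
	Let $L / K$ be a finite extension.
	By Theorem \ref{thm:perfect} over $K$ and over $L$,
	the index of $(\det \Lie \mathcal{A}) \otimes_{R} \Order_{L}$
	in the corresponding lattice for the N\'eron model of $A_{L}$
	does not change when $A$ is replaced by $B$.
	When $A_{L}$ is semistable, this is the equality of base change conductors
	of \cite[Theorem 6.7]{Cha00} and \cite[Theorem 1.2]{OS23}.
\end{remark}


\section{Heights and global periods} \label{sec:heights}

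We state Theorem \ref{main:bundle} for the more general bases
allowed in \cite[Section 3]{Suz25}.

\begin{theorem} \label{thm:bundles}
	Let $X$ be a connected regular noetherian scheme of dimension one
	whose closed points have perfect residue fields
	of positive characteristic.
	For every abelian variety $A$ over its function field,
	$\theta_{A}$ extends to an isomorphism
	$\omega_{\mathcal{A}} \to \omega_{\mathcal{B}}$ of line bundles on $X$.
\end{theorem}

\begin{proof}
	View $\theta_{A}$ as a rational section of
	$\omega_{\mathcal{A}}^{\ast} \otimes \omega_{\mathcal{B}}$.
	Its order at a closed point is the value of $\delta$
	over the completed local ring,
	which is zero by Theorem \ref{thm:perfect}.
	If the residue field is finite, Theorem \ref{thm:local} is enough.
\end{proof}

\begin{theorem} \label{thm:heights}
	For $X$, $K$ and $A$ as in the introduction, we have $h(A) = h(B)$.
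	If $K$ is a number field,
	then $\theta_{A} \colon \omega_{\mathcal{A}} \to \omega_{\mathcal{B}}$
	is an isometry for both the Faltings and the BSD metrics,
	and the global periods of $A$ and $B$ agree.
\end{theorem}

\begin{proof}
	For an embedding $K \to \C$,
	the map $\theta_{A}$ multiplies the first integral in \eqref{eq:metrics}
	by $\rho(A_{\C})$.
	For an embedding $K \to \R$,
	it multiplies the second by $\rho(A_{\R})$.
	Both factors are $1$ by Proposition \ref{prop:zero}.
	So over a number field the isomorphism of Theorem \ref{thm:bundles}
	respects both systems of metrics.
	The remaining assertions follow by taking Arakelov degrees,
	or ordinary degrees if $X$ is a curve.
\end{proof}

Theorems \ref{main:height}, \ref{main:bundle} and \ref{main:metric}
are now all established.


\end{document}
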